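\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{im}}

\title{\bf Irreducibility and Degrees of\\ Santal\'o Patch Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

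\begin{document}
\maketitle

\begin{abstract}
\noindent Pavlov and Telen showed that the Santal\'o points of the simple polytopes with a given normal fan are Zariski dense in one component of the variety of complex critical points of the dual volume. We prove that, for generic facet normals, there is no other component. Their full irreducibility conjecture, which also covers limits of weighted critical points, holds for polytopes of dimension at most six and fails in every higher dimension. For special normals we construct components of arbitrarily large excess dimension. We also compute the algebraic degree of the Santal\'o point of a generic polytope up to dimension five, and the degree of the patch variety of a generic polygon.
\end{abstract}

{\small \noindent {\bf Keywords}: Santal\'o points, dual volume, adjoints, critical points, algebraic degree\\
{\bf MSC}: 52B11, 52A40, 14C17, 62R01}

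\section{Introduction}

This article asks whether the critical point equations of the dual volume cut out exactly the variety of Santal\'o points. We begin by recalling the setting of Pavlov and Telen \cite{PT}. Let $A\in\RR_{\ge0}^{d\times n}$ have rank $d$ and no zero column. Put $m=n-d$, and let $W$ be an $n\times m$ matrix, with rows $w_1,\dots,w_n$, whose columns span $\ker A$. A \emph{cell} $C$ is a full-dimensional cone of the chamber complex of $A$. For $b\in{\rm int}(C)$, the polytopes
\[ P_b=\{x\in\RR^n_{\ge0}: Ax=b\} \]
are simple of dimension $m$ and share one normal fan. Let $\cF\subset[n]$ index their facets, and let $\cV$ record, for each vertex, the set $I\subset\cF$ of facets through it. Up to a constant, the volume of the polar dual of $P_b-x$ is
\[ V(x)=\sum_{I\in\cV}\frac{|\det W_I|}{x_I}=\frac{\alpha(x)}{x_\cF},\qquad\text{where } x_I=\prod_{i\in I}x_i, \]
see \cite[Corollary 2.6]{PT}. Its minimizer on $P_b$ is the \emph{Santal\'o point} $x^*(b)$. The \emph{patch variety} $X_C\subset\CC^n$ is the Zariski closure of $\{x^*(b):b\in{\rm int}(C)\}$.

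To compute $x^*(b)$, one deforms $V$ to $V_u=\alpha^{u_0}/\prod_{i\in\cF}x_i^{u_i}$ and considers the conditions
\begin{equation}\label{eq:crit}
W^T\nabla_x\log V_u=0,\qquad \alpha(x)\,x_\cF\neq0 .
\end{equation}
Let $\sX_C$ be the closure of the set of complex solutions $(x,u)$, and let $\sX_{C,u}\subset\CC^n$ be its fiber over $u$. Let $\cX_C^\circ$ be the solution set for $u=\one=(1,\dots,1)$, with closure $\cX_C$. Then
\[ X_C\ \subseteq\ \cX_C\ \subseteq\ \sX_{C,\one}. \]
The last variety contains all limits of critical points as $u\to\one$, and hence all finite end points of the homotopy in \cite[Section 6]{PT}.

By \cite[Theorem 4.1]{PT}, $X_C$ is a $d$-dimensional irreducible component of $\cX_C$. For generic $A$, \cite[Conjecture 4.6]{PT} predicts that both inclusions are equalities, and that $\sX_{C,u}$ is irreducible of dimension $d$ on a dense open set $U\ni\one$. Our main result decides this conjecture in every dimension $m$.

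\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[\rm(a)] Let $A$ be generic and let $C$ be any cell. Then $\cX_C^\circ$ is smooth and irreducible, and $\cX_C=X_C$. There is a dense Zariski open set $U$ such that $\sX_{C,u}$ is irreducible of dimension $d$ for $u\in U$.
\item[\rm(b)] If moreover $m\le6$, then $\sX_{C,\one}=X_C$, and $U$ can be chosen to contain $\one$.
\item[\rm(c)] For every $m\ge7$ there is a nonempty Euclidean open set of matrices $A\in\RR_{>0}^{5\times(m+5)}$ having a cell $C$ for which $\sX_{C,\one}$ is reducible.
\end{enumerate}
\end{theorem}

Pavlov and Telen also ask whether $\cX_C$ can have components of dimension larger than $d$ \cite[Section 4]{PT}. It can, so genericity cannot be dropped in part (a).

\begin{theorem}\label{thm:excess}
For every $e\ge1$ there are a matrix $A$ and a cell $C$ with $\dim\cX_C\ge d+e$.
\end{theorem}

By Theorem \ref{thm:main}(a), for generic $A$ all complex critical points of $\log V$ on $\{Ax=b\}$ are branches of the algebraic function $x^*(b)$. We count them for $m\le5$ (Theorem \ref{thm:count}). For generic $n$-gons with $n\ge5$ we prove $\deg X_C=(n-3)(2n-3)$ (Theorem \ref{thm:polygon}), as conjectured in \cite[Example 5.9]{PT}.

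\begin{example}[$m=3$]
Consider a generic three-dimensional polytope with $n$ facets. Let $\tau$ be the number of triples of pairwise adjacent facets without a common vertex. By Corollary \ref{cor:3d}, the Santal\'o point has algebraic degree $\binom{2n-6}{3}+1+\tau$. This is $1$ for a tetrahedron, $6$ for a perturbed triangular prism and $21$ for a perturbed cube.
\end{example}

The paper is organized as follows. Section \ref{sec:2} proves Theorem \ref{thm:main}(a). Section \ref{sec:3} studies limits of critical points and proves part (b). Section \ref{sec:4} constructs the polytopes for part (c) and Theorem \ref{thm:excess}. Section \ref{sec:5} computes degrees, and Section \ref{sec:6} lists what remains open.

Apart from \cite{PT}, the closest work is that of Qu \cite{Qu}, who found the sharp algebraic degree $2n^2-11n+16$ for the Santal\'o point of an $n$-gon. Qu translates the polar polygon to show that the critical points are conjugate when \emph{all} edge lines vary. Lemma \ref{lem:translate} is a weighted version of that device in any dimension. Keeping the normals fixed, as in Theorem \ref{thm:main}, requires a further argument. The polynomial $\alpha$ is the universal adjoint of Telen \cite{Telen}, who proved that generic polygons have smooth adjoint curves. In higher dimension adjoints are typically singular \cite{BKP}. Counting critical points with logarithmic forms goes back to \cite{CHKS,Huh}, and the weights at which critical points escape to the boundary are studied in a general setting in \cite{SV}.

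\section{Centroids and patch varieties}\label{sec:2}

The conditions \eqref{eq:crit} do not involve $x_i$ for $i\notin\cF$. We delete these variables and the corresponding rows of $W$. From now on $\cF=[n]$ and $d=n-m$.

The sets in $\cV$ are the facets of a simplicial sphere. We encode it by
\[ \omega=\sum_{I\in\cV}\omega_Ie_I\ \in\ \textstyle\bigwedge^m\CC^n,\qquad \omega_I={\rm sign}\det W_I. \]
Let $\partial$ be the simplicial boundary operator, that is, contraction with $\one$. Each $(m-1)$-subset of a member of $\cV$, called a \emph{ridge}, lies in exactly two members. Their normal cones are on opposite sides of a wall, so their contributions to this ridge cancel in $\partial\omega$. Thus $\partial\omega=0$.

Any $\psi=\sum\psi_Ie_I\in\bigwedge^m\CC^n$ defines a polynomial $\psi(p)=\sum\psi_I\det p_I$ in a matrix $p\in\CC^{n\times m}$ with rows $p_i$. Since $\partial\omega=0$, the polynomial $\omega(p)$ is invariant under a common translation of the $p_i$. We now fix $\omega$, let $W$ be any complex matrix, and set
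\[ V(W,x)=\omega(p)\quad\text{with } p_i=w_i/x_i,\qquad \alpha=V\cdot x_{[n]},\qquad V_u=V^{u_0}\prod_{i=1}^n x_i^{u_0-u_i}. \]
Only finitely many $\omega$ occur for given $n$, and our varieties depend only on $\omega$ and $\im W$. It therefore suffices to prove statements about generic $A$ for generic complex $W$. We write
\[ \xi=\nabla_x\log V_u,\qquad \eta=W^T\xi,\qquad s(u)=u_1+\dots+u_n-(d-1)u_0, \]
and we denote the hypersurface $\{\alpha\,x_{[n]}=0\}$ by $D$. Note that $s(\one)=m+1$.

Classically, the polar dual at the Santal\'o point has its centroid at the origin. The next lemma says that $\eta$ behaves like a centroid for all weights.

\begin{lemma}\label{lem:translate}
For $v\in\CC^m$, replacing $W$ by $W+xv^T$ fixes $\alpha$ and changes $\eta$ to $\eta-s(u)v$.
\end{lemma}

\begin{proof}
The substitution translates each $p_i$ by $v$, so it fixes $\alpha$ and $N_i=\partial\log\omega(p)/\partial p_i$. Translation invariance and the identity $\omega(pg)=\det(g)\,\omega(p)$ give $\sum N_i=0$ and $\sum p_iN_i^T={\rm Id}$. By the chain rule,
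\begin{equation}\label{eq:eta}
\eta=-\sum_{i=1}^n\big(u_0\langle N_i,p_i\rangle+u_i-u_0\big)\,p_i .
\end{equation}
Under translation, $\sum\langle N_i,p_i\rangle p_i$ increases by $(m+1)v$. Finally, $(m+1)u_0+\sum(u_i-u_0)=s(u)$.
\end{proof}

Let $\cY^\circ$ be the set of all solutions $(W,x,u)$ of \eqref{eq:crit}, with closure $\cY$. A subscript denotes the fiber over a value of $u$. Outside $D$ the matrix $W$ has rank $m$, so $\eta=0$ consists of $m$ independent linear equations in $u$. Hence $\cY^\circ$ is smooth and irreducible. By Lemma \ref{lem:translate}, the map $(W,x,v)\mapsto(W+xv^T,x)$ is an isomorphism from $\cY^\circ_\one\times\CC^m$ onto the complement of $D$, under which $\eta$ becomes $-(m+1)v$. So $\cY_\one^\circ$ is also smooth and irreducible, and it is cut out transversally by $\eta=0$.

We will use repeatedly that $\sX_C$ is irreducible of dimension $n+1+d$ \cite[Proposition 4.3]{PT}. Consequently,
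\begin{equation}\label{eq:lower}
\text{every component of every fiber } \sX_{C,u} \text{ has dimension at least } d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By generic smoothness applied to $\cY^\circ_\one$, for generic $W$ the Jacobian of $\eta$ with respect to $x$ has rank $m$ along $\cX_C^\circ$.

For irreducibility we treat two cases at once. Either $u=\one$ and $k=\CC(W)$, or $u$ is a vector of indeterminates and $k=\CC(W,u)$. Let $Y$ be the solution set of \eqref{eq:crit} over $k$. It is a generic fiber of $\cY_\one^\circ$ or of $\cY^\circ$, so it is irreducible over $k$ if it is nonempty. We will find a smooth $k$-rational point on a partial compactification of $Y$.

Use the coordinates $t_i=1/x_i$, so that $p_i=t_iw_i$. By \eqref{eq:eta}, $\eta$ is regular wherever $\omega(p)\ne0$, even if some $t_i$ vanish. Let $S$ be the union of two members of $\cV$ that share a ridge, and put $J=\{j\in S:S\setminus j\in\cV\}$. Then $|S|=m+1$ and $|J|\ge2$. Rescaling the pairs $(w_i,x_i)$ by elements of $k^*$ does not change $p$, so we may assume $\sum_{i\in S}w_i=0$.

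Any two of the sets $S\setminus j$, $j\in J$, share a ridge. Hence the corresponding terms of $\omega$ are terms of $\partial e_S$, up to one common sign. All terms of $\partial e_S$ take the same nonzero value at $W$. On the subspace where $t_i=0$ for $i\notin S$, we therefore find
\[ V=\gamma\,\frac{\sum_{j\in J}x_j}{x_S},\qquad \eta=\frac{u_0}{\sum_{j\in J}x_j}\sum_{j\in J}w_j-\sum_{i\in S}u_it_iw_i \]
with $\gamma\in k^*$. Here $\eta=0$ says that all $w_i$, $i\in S$, have the same coefficient. With $u_J=\sum_{j\in J}u_j$, these equations define the reduced punctured line
\[ u_jt_j=\lambda\quad(j\in J),\qquad u_it_i=\lambda\,(1-u_0/u_J)\quad(i\in S\setminus J),\qquad\lambda\ne0. \]
On it $V$ and the $t_i$, $i\in S$, are nonzero. For $u=\one$ this uses $|J|\ge2$.

At $\lambda=1$ the Jacobian of $\eta$ in the variables $t_i$, $i\in S$, thus has rank $m$. So $\{\eta=0\}$ is smooth at this $k$-point, and the $t_i$ with $i\notin S$ are part of a local coordinate system on it. Hence the point lies in the closure of $Y$. The Galois group permutes the components of this closure over $\bar k$ transitively, so a $k$-point lies on all of them. A smooth point lies on only one. We conclude that $Y$ is geometrically irreducible.

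Geometric irreducibility of fibers is a constructible condition \cite[Th\'eor\`eme 9.7.7]{EGA}. So for generic $W$ the solution set of \eqref{eq:crit} is irreducible of dimension $d$, both for $u=\one$ and for generic $u$. By \cite[Theorem 4.1]{PT}, $\cX_C=X_C$. For generic $u$ the fiber of the proper subvariety $\sX_C\cap D$ has dimension less than $d$. By \eqref{eq:lower} it contains no component of $\sX_{C,u}$, so $\sX_{C,u}$ is irreducible.
\end{proof}

\section{Limits of critical points}\label{sec:3}

A further component of $\sX_{C,\one}$ would have to lie in $D$. We show that it forces an initial form of $\omega$ to have a large critical locus, and that there is no room for this when $m\le6$.

\subsection{Initial forms}

An element of $\bigwedge^m\CC^n$ is \emph{decomposable} if it is a wedge product of $m$ vectors.

\begin{lemma}\label{lem:six}
If $\psi\in\bigwedge^m\CC^n$ is not decomposable, then the critical locus of the polynomial $\psi(p)$ has codimension at least $6$ in $\CC^{n\times m}$.
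\end{lemma}

\begin{proof}
Necessarily $m\ge2$. We claim that the closure of the ${\rm GL}_n$-orbit of $\psi$ contains
\[ \psi_0=e_1\wedge\dots\wedge e_{m-2}\wedge(e_{m-1}\wedge e_m+e_{m+1}\wedge e_{m+2}). \]
For $m=2$ this follows from the normal form of skew matrices. For $m\ge3$, an $m$-vector is decomposable if all its contractions with a covector are decomposable \cite[Theorem 1(3)]{EM}. So in some basis $\psi=e_1\wedge\psi'+\psi''$, where $\psi'$ and $\psi''$ do not involve $e_1$ and $\psi'$ is not decomposable. Rescaling the basis degenerates $\psi$ to $e_1\wedge\psi'$, and the claim follows by induction.

The critical loci are cones, so their dimension is upper semicontinuous in $\psi$. It suffices to treat $\psi_0$. We stratify its critical locus by the dimension of $R={\rm span}(p_1,\dots,p_{m-2})$.

If $\dim R=m-2$, then $p_{m-1},\dots,p_{m+2}\in R$, which has codimension $8$. The condition $\dim R\le m-4$ has codimension $8$ by itself. The condition $\dim R=m-3$ has codimension $3$. There, criticality implies $p_{m-1}\wedge p_m+p_{m+1}\wedge p_{m+2}=0$ in $\bigwedge^2(\CC^m/R)$. This says that the three columns of a $4\times3$ matrix lie in a Lagrangian plane of the symplectic space $\CC^4$. Such matrices form a set of dimension at most $3+6=9$, which gives three more conditions.
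\end{proof}

For $\nu\in\mathbb{Z}_{\ge0}^n$, let $\omega_\nu$ be the sum of those terms of $\omega$ for which $\nu(I)=\sum_{i\in I}\nu_i$ is maximal. Let $L=\CC^{n\times(m+1)}$ be the space of matrices $\ell=(W\,|\,z)$. We think of $\ell$ as the parametrization $x=z+Wy$ of the affine span of a polytope.

\begin{definition}\label{def:deg}
Consider all triples $(W,\bar x,y)\in\CC^{n\times m}\times(\CC^*)^n\times\CC^m$ for which $\bar p=(w_i/\bar x_i)_i$ is a critical point of $\omega_\nu$. Put $x_i=\bar x_i$ if $\nu_i=0$, and $x_i=0$ otherwise. We call $\nu$ \emph{degenerate} if the resulting matrices $(W\,|\,x-Wy)$ are Zariski dense in $L$.
\end{definition}

\begin{lemma}\label{lem:deg}
If $\nu$ is degenerate, then $m\ge6$. If in addition $\omega_\nu\ne\omega$, then $m\ge7$.
\end{lemma}

\begin{proof}
Suppose first that $\omega_\nu$ is not decomposable. By Lemma \ref{lem:six}, the triples form a set of dimension at most $\dim L+m-6$, so $m\ge6$. The action $\bar x_i\mapsto t^{\nu_i}\bar x_i$ of $t\in\CC^*$ preserves this set and its map to $L$. If $\nu\ne0$, all nonempty fibers have positive dimension, so $m\ge7$.

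Now suppose that $\omega_\nu$ is decomposable. Its support is then the set of bases of a matroid. A ridge lies in at most two bases, so all cocircuits have at most two elements. The dual matroid is therefore a direct sum of loops and parallel classes. This means that there are disjoint sets $I_0,I_1,\dots,I_r$, with $|I_k|\ge2$ for $k\ge1$, such that the bases arise from $K=I_0\cup\dots\cup I_r$ by omitting one element from each of $I_1,\dots,I_r$. These bases are connected through ridges, and cancellation along ridges determines the signs. Hence
\[ \omega_\nu=\pm\, e_{I_0}\wedge\partial e_{I_1}\wedge\dots\wedge\partial e_{I_r}. \]

The weight $\nu$ is constant on $I_k$ for $k\ge1$. It is positive on $I_0$. Indeed, if $i\in I_0$ had $\nu_i=0$, then crossing the ridge $I\setminus i$ of a basis $I$ would give a member of $\cV$ of maximal weight that avoids $i$. If $I_0=\emptyset$, then $\omega_\nu$ is a nonzero cycle in our sphere, so $\omega_\nu=\omega$. It thus suffices to prove $m-|I_0|\ge6$.

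Choose $i_k\in I_k$ for $k\ge1$. Up to sign, $\omega_\nu(\bar p)$ is the determinant of the $m\times m$ matrix with rows $\bar p_i$ for $i\in I_0$ and $\bar p_i-\bar p_{i_k}$ for $i\in I_k\setminus i_k$. At a critical point, this matrix has a kernel of dimension at least two. Let $R\subset\CC^K$ be spanned by the $r$ vectors $\bar x|_{I_k}$, $k\ge1$, extended by zero. For $\phi$ in the kernel we have $W_K\phi\in R$. By the properties of $\nu$, also $x|_K\in R$. So the linear map
\[ (W\,|\,x-Wy)_K:\ \CC^{m+1}\longrightarrow\CC^K/R\simeq\CC^m \]
has rank at most $m-2$. For fixed $R$ this is a condition of codimension $2\cdot3=6$ on $L$. The space $R$ moves in a family of dimension $\sum_{k\ge1}(|I_k|-1)=m-|I_0|$. Density forces $m-|I_0|\ge6$.
\end{proof}

\subsection{Polytopes of dimension at most six}

Substitute $x=z+Wy$ and regard $\eta=\nabla_y\log V_u$ as a rational function of $(\ell,y,u)$. Let $\Gamma$ be the closure of its graph in the affine space with coordinates $(\ell,y,u,\eta)$.

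\begin{proposition}\label{prop:gamma}
If $m\le6$, then the fiber $\Gamma_\one$ is irreducible.
\end{proposition}

\begin{proof}
Outside $D$, the fiber is a graph over an open subset of $L\times\CC^m$. Suppose it has a component $Z\subset D$. Since $\Gamma$ is irreducible of dimension $\dim L+m+n+1$, we have
\begin{equation}\label{eq:dimZ}
\dim Z\ge\dim L+m.
\end{equation}
The normalized blow-up of $\Gamma$ along $Z$ contains a prime divisor $E$ which maps onto $Z$. We work near a general point of $E$. There the ambient space is smooth, $E=\{\epsilon=0\}$ for a local coordinate $\epsilon$, and
\[ \alpha=\epsilon^a\bar\alpha,\qquad x_i=\epsilon^{\nu_i}\bar x_i,\qquad u\equiv\one \pmod \epsilon \]
with units $\bar\alpha,\bar x_i$ and integers $a,\nu_i\ge0$. The functions $\ell,y,\eta$ are regular. With the meromorphic vector $\zeta=\nabla_\ell\log V_u$, we have the identity of one-forms
\begin{equation}\label{eq:theta}
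u_0\,\dd\log\alpha-\sum_{i=1}^nu_i\,\dd\log x_i=\eta\cdot\dd y+\zeta\cdot\dd\ell .
\end{equation}

\emph{Step 1: $E$ dominates $L$.} Suppose not. Then $f(\ell)=\epsilon^k\bar f$ for some polynomial $f$, some $k\ge1$ and a unit $\bar f$. Let $\mathcal T$ be the sheaf of vector fields that are tangent to $E$ and annihilate all entries of $\ell$. It is a saturated subsheaf of corank $\dim L$ in the logarithmic tangent bundle. Hence it is a subbundle near a general point $e\in E$.

Each section $\delta$ of $\mathcal T$ satisfies $k\,\delta(\epsilon)/\epsilon+\delta(\bar f)/\bar f=0$. So the fiber of $\mathcal T$ at $e$ does not contain $\epsilon\,\partial/\partial\epsilon$, and it injects into $T_eE$. Its image $T'$ has codimension $\dim L-1$. Differentiating \eqref{eq:theta} gives
\[ \dd u_0\wedge\dd\log\alpha-\sum_i\dd u_i\wedge\dd\log x_i=\dd\eta\wedge\dd y+\dd\zeta\wedge\dd\ell . \]
Evaluate this on two sections of $\mathcal T$. The last term is identically zero. The left side vanishes along $E$, because $\delta(u)\equiv0\pmod\epsilon$ while $\delta(\log\alpha)$ and $\delta(\log x_i)$ are regular. So the image of $T'$ in the $(y,\eta)$-space is isotropic for the symplectic form $\dd\eta\wedge\dd y$, and has dimension at most $m$. As $\dd\ell$ and $\dd u$ vanish on $T'$, the map $E\to Z$ has rank at most $\dim L-1+m$. This contradicts \eqref{eq:dimZ}.

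\emph{Step 2: $\nu$ is degenerate.} By Step 1, $\epsilon$ and the entries of $\ell$ are part of a local coordinate system. Compare coefficients in \eqref{eq:theta}. Those of $\dd\ell$ show that $\zeta$ is regular. That of $\dd\epsilon$ shows that the residue $a-\sum\nu_i$ is zero. So $V$ is a unit, and $\nu\ne0$ because $Z\subset D$.

The components of $\zeta$ are $\xi_i$ and $u_0\,\partial_{w_i}\log V(W,x)+\xi_iy$, where $\partial_{w_i}$ is taken at fixed $x$. Hence $\xi$ and all $\partial_{w_i}V(W,x)$ are regular. Let $\rho=\max_{I\in\cV}\nu(I)>0$. Multiply $\partial_{w_i}V(W,x)$ by $\epsilon^\rho$ and set $\epsilon=0$. This shows that $(w_i/\bar x_i)_i$ is a critical point of $\omega_\nu$ along $E$. By Step 1, $\nu$ is degenerate.

\emph{Step 3: $\omega_\nu\neq\omega$.} Otherwise $V$ is $\nu$-homogeneous of degree $-\rho$ in $x$, and Euler's identity gives
\[ \sum_i\nu_ix_i\xi_i=-u_0\rho+\sum_i\nu_i(u_0-u_i). \]
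On $E$ the left side is $0$ and the right side is $-\rho$, a contradiction.

Lemma \ref{lem:deg} now gives $m\ge7$. So $Z$ does not exist when $m\le6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Over $\{s(u)\ne0\}$, the change of coordinates
\[ (W,x,u,v,y)\longmapsto\big((W'\,|\,x-W'y),\,y,\,u,\,-s(u)v\big),\qquad W'=W+xv^T, \]
identifies $\cY\times\CC^{2m}$ with $\Gamma$, by Lemma \ref{lem:translate}. So $\cY_\one$ is irreducible of dimension $nm+d$. For generic $W$, the fiber of its proper subvariety $\cY_\one\cap D$ has dimension less than $d$. That fiber contains $\sX_{C,\one}\cap D$. By \eqref{eq:lower}, no component of $\sX_{C,\one}$ lies in $D$. Hence $\sX_{C,\one}=\cX_C=X_C$.

It remains to see that $\sX_{C,u}$ is irreducible of dimension $d$ on a Zariski neighborhood of $\one$. All fibers are cones, and we view them in $\PP^{n-1}$. Choose an $m$-plane $\Lambda$ which meets $X_C$ in finitely many points, all in $\cX_C^\circ$. Join these points by paths in the connected manifold $\cX_C^\circ$. Along these compact paths the projection from $\sX_C$ to the $u$-space is a submersion, so the paths deform to nearby fibers.

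For $u$ close to $\one$, all points of $\Lambda\cap\sX_{C,u}$ are close to $\Lambda\cap X_C$, by compactness of $\Lambda$. They therefore lie in a single connected component of the smooth locus of $\sX_{C,u}$, of the expected dimension. By \eqref{eq:lower}, every component of $\sX_{C,u}$ meets $\Lambda$. So the assertion holds on a Euclidean neighborhood of $\one$. The set where it fails is constructible, so its Zariski closure equals its Euclidean closure and misses $\one$.
\end{proof}

\section{Extra components}\label{sec:4}

Every simple polytope is affinely isomorphic to some $P_b$ for a positive matrix $A$. Indeed, its facet normals satisfy a positive linear relation, so the space of all relations has a positive basis. After a small perturbation, $b$ lies in the interior of a cell. We may therefore describe our examples as polytopes.

\subsection{Generic polytopes of dimension at least seven}

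We use a polytope with a facet whose adjoint has quadratic singularities. Critical points of $\log V_u$ converge to these singularities as $u\to\one$.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Take a product of four simplices, of dimensions $2$, $2$, $m-5$ and $1$. Index their facets by $I_1$, $I_2$, $I_3$ and $\{a,a'\}$, and put $I=I_1\cup I_2\cup I_3$. Cut off one vertex of the facet $a'$ by a new facet $c$. Then $n=m+5$. Let $K$ consist of $c$ and the $m$ facets through the removed vertex. For this polytope and its small perturbations,
\[ \pm\,\omega=\partial e_{I_1}\wedge\partial e_{I_2}\wedge\partial e_{I_3}\wedge(e_a-e_{a'})\pm\partial e_K . \]
It suffices to show that $\sX_{C,\one}$ is reducible for this $\omega$ and generic complex $W$.

Let $x^k\in\CC^I$ be $x|_{I_k}$ extended by zero. By Laplace expansion, up to an overall sign,
\[ V=\frac{h_a}{x_a}+g,\qquad g=-\frac{h_{a'}}{x_{a'}}\pm\frac{\det(x\,|\,W)_K}{x_K},\qquad h_j=\frac1{x_I}\det\begin{pmatrix}x^1&x^2&x^3&W_I\\0&0&0&w_j^T\end{pmatrix}. \]
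Suppose that $w_a\neq0$ and that $W_I$ is injective on $w_a^\perp$. Choose $\pi:\CC^I\to\CC^3$ with kernel $W_I(w_a^\perp)$. Then $h_a$ is a nonzero constant times $\det(M)/x_I$, where $M=(\pi x^1\,|\,\pi x^2\,|\,\pi x^3)$. For $\ell=(W\,|\,z)$, put
\[ F=\{x\in z+\im W:x_a=0\},\qquad Y=\{x\in F:{\rm rank}\,M=1\}. \]
Call $\ell$ \emph{good} if $W$ is as above and there is a point $x^0\in Y$, with $x^0_i\ne0$ for $i\ne a$, such that
\begin{enumerate}
\item[(i)] $M|_F$ is transversal at $x^0$ to the manifold of rank one matrices, and
\item[(ii)] $x^0$ is a nondegenerate critical point of $g|_Y$, and $g(x^0)\ne0$.
\end{enumerate}
The good matrices form a constructible set. It is Euclidean open by the implicit function theorem. So a generic $\ell$ is good as soon as one $\ell$ is.

To find one, choose a map $\kappa:I\to\{1,2,3\}$ which is surjective on each $I_k$, such that the unique element of $I_k\setminus K$ is the only element of $I_k$ sent to $k$. This is possible because $|I_3|=m-4\ge3$. Let $\pi e_i=e_{\kappa(i)}$, and choose $\ell$ with
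\[ z+\im W=\{x:\ \pi(x|_I)=(1,1,1),\ \ x_a+x_{a'}=1,\ \ x_a+x_c=2\}. \]
Then $M|_F$ is an affine map onto the $3\times3$ matrices with row sums $1$. Taking row sums is a submersion on the rank one matrices at such points, so (i) holds. The set $Y$ is the affine space on which each column of $M$ has three equal entries.

Since $w_{a'}=-w_a$, the function $h_{a'}=-h_a$ vanishes on $Y$. The determinant $\det(x\,|\,W)_K=\det(z\,|\,W)_K$ is constant. It is nonzero: if $x=\lambda z+Wy$ has $x|_K=0$, then $x_a=\lambda=2\lambda$, so $\lambda=0$ and $x=0$. Thus $g|_Y$ is a nonzero constant divided by $x_{I\cap K}$. The real points of $Y$ with $x_i>0$ for $i\in I\cap K$ form a nonempty bounded convex set, on which all $x_i$ with $i\ne a$ are positive. The function $-\log x_{I\cap K}$ has a minimum there, with positive definite Hessian. This gives (ii).

Now let $\ell$ be good. By (i), there are local coordinates $(\epsilon,q,y')$ on $z+\im W$ at $x^0$, with $q\in\CC^4$, such that
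\[ \epsilon=x_a,\qquad Y=\{\epsilon=0,\ q=0\},\qquad h_a=Q(q):=q_1q_4-q_2q_3. \]
For $q$ one takes the entries of a $2\times2$ Schur complement in $M$, with one row multiplied by a unit. Let $u_a=1-\delta$ and let all other weights be $1$. Then $V_u=\epsilon^\delta(g+Q(q)/\epsilon)$. After substituting $q=\epsilon q'$, the critical point equations read
\[ \partial_qg+\nabla Q(q')=0,\qquad \partial_{y'}g=0,\qquad \delta=\epsilon\,\frac{Q(q')-\partial_\epsilon g}{g+\epsilon\,Q(q')}, \]
where $g$ and its derivatives are evaluated at $(\epsilon,\epsilon q',y')$.

At $\epsilon=0$ the first two equations have a solution $(q',y')$ lying over $x^0$. Its Jacobian is block triangular, and it is invertible by (ii) and the nondegeneracy of $Q$. The solution therefore extends to small $\epsilon$. The third equation then defines $\delta$, and $\delta\to0$ as $\epsilon\to0$. Also $V\to g(x^0)\ne0$. For small $\epsilon\ne0$ we obtain solutions of \eqref{eq:crit} converging to $(x^0,\one)$.

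So for generic $W$, the variety $\sX_{C,\one}\cap\{x_a=0\}$ meets a generic translate of $\im W$. Its dimension is at least $d$, whereas $X_C\cap\{x_a=0\}$ has dimension less than $d$. Hence $\sX_{C,\one}$ has a component other than $X_C$.
\end{proof}

\subsection{Special polytopes with excess dimension}

We now build a polytope whose dual volume depends on many of the variables only through a smaller number of sums and products.

\begin{proof}[Proof of Theorem \ref{thm:excess}]
Let $N$ be even. Start with the product of a regular $9N$-gon and $2N$ tetrahedra. The polygon has normals $v_j$, $j\in\mathbb Z/9N$, with $\det(v_j,v_{j+1})=1$. The tetrahedra are labeled by $k=(l,\pm)$ with $1\le l\le N$. The $k$-th one has normals $e_{k,1},e_{k,2},e_{k,3}$ and $f_k=-e_{k,1}-e_{k,2}-e_{k,3}$.

Divide the edges of the polygon into $3N$ consecutive triples, labeled by $(l,i)$ with $1\le i\le3$. Denote the first two edges of the triple $(l,i)$ by $j(k,i)$, for $k=(l,+)$ and $k=(l,-)$ respectively. For each $(k,i)$, cut off the face with normals $f_k$ and $v_{j(k,i)}$ by a facet with normal $f_k+v_{j(k,i)}$. Two of these faces meet only if they belong to the same triple, and then they lie on four distinct facets. Finally, tilt the new normals to
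\[ f_k+v_{j(k,i)}+(-1)^l\lambda\sum_{l'=1}^Ne_{(l',\mp),i}\qquad\text{for }k=(l,\pm). \]
For small $\lambda>0$ this preserves the combinatorial type. We have $m=6N+2$ and $n=23N$.

A vertex of the product is given by two adjacent edges of the polygon and one omitted facet in each tetrahedron. If it has both normals $f_k$ and $v_{j(k,i)}$, then truncation replaces either one of them by the new normal. For $\lambda=0$, all vertex determinants are $\pm1$.

A vertex with one new normal keeps its determinant under tilting, because the tilt lies in the tetrahedra of the opposite sign. Now take a vertex with the two new normals of the triple $(l,i)$. Its determinant is multiplied by $1-\lambda^2c_+c_-$. Here $c_\pm$ is the coefficient of the normal replaced on the side $\pm$, when $e_{(l,\pm),i}$ is expanded in the normals of the original vertex. It equals $-1$ if the replaced normal is $f_{(l,\pm)}$ and the omitted one is $e_{(l,\pm),i}$, and it is $0$ otherwise.

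Let $z_j$, $x_{k,i}$, $a_k$ and $r_{k,i}$ be the variables of $v_j$, $e_{k,i}$, $f_k$ and the new normals. Put
\[ S_k=a_k+x_{k,1}+x_{k,2}+x_{k,3},\qquad q_{l,i}=x_{(l,+),i}\,x_{(l,-),i}. \]
Summing over the vertices gives
\[ V=G\cdot\prod_k\frac{S_k}{a_k}\prod_{l,i}\frac1{q_{l,i}},\qquad G=\sum_j\frac{\kappa_j\kappa_{j+1}}{z_jz_{j+1}}+\sum_{l,i}T_{l,i}, \]
where
\[ T_{l,i}=-\lambda^2q_{l,i}\prod_{k=(l,\pm)}\frac{a_k}{S_k\,z_{j(k,i)}\,r_{k,i}},\qquad \kappa_{j(k,i)}=1+\Big(1-\frac{a_k}{S_k}\Big)\Big(\frac{a_k+z_{j(k,i)}}{r_{k,i}}-1\Big), \]
and $\kappa_j=1$ for the third edge of each triple. So $V$ is a function of $S,a,q,z,r$. Write $[\,\cdot\,]$ for the partial derivatives of $\log V$ with respect to these variables. For $k=(l,\pm)$, the coefficient of $e_{k,i}$ in $\eta$ is
\[ x_{(l,\mp),i}\,[q_{l,i}]-[a_k]-\sum_{i'}[r_{k,i'}]+\lambda\sum_{l'}(-1)^{l'}[r_{(l',\mp),i}]. \]
Hence $\eta=0$ follows from the $3N+2N+6+2=m-(N-6)$ scalar equations
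\begin{equation}\label{eq:few}
\begin{gathered}
{[q_{l,i}]}=0,\qquad [a_k]+\sum_i[r_{k,i}]=0,\qquad \sum_l(-1)^l[r_{(l,\pm),i}]=0,\\
\sum_j[z_j]\,v_j+\sum_{k,i}[r_{k,i}]\,v_{j(k,i)}=0 .
\end{gathered}
\end{equation}

It remains to exhibit one solution outside $D$. Let $\vartheta$ be a primitive cube root of unity, and take
\[ z_j=1,\quad a_k=2,\quad r_{k,i}=3,\quad x_{(l,\pm),i}=\vartheta^{\pm i}\sqrt q,\quad\text{where } q=\frac{81N}{(3N-1)\lambda^2}. \]
Then $S_k=2$, so each $\kappa_j$ equals $1$ and has vanishing differential. Moreover $T_{l,i}=G=-9N/(3N-1)\ne0$. It follows that $[q_{l,i}]=0$, $[r_{k,i}]=-1/3$ and $[a_k]=-1/2+3/2=1$. Since $N$ is even, the first three groups of equations in \eqref{eq:few} hold. In the last equation, the coefficient of $v_j$ depends only on $j$ modulo $3$, so the sum vanishes by rotational symmetry.

By Krull's theorem, $\cX_C^\circ$ has dimension at least $n-m+N-6=d+N-6$ at this point.
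\end{proof}

\section{Degrees}\label{sec:5}

In this section $A$ is generic. As before, $n$ is the number of facets and $d=n-m$.

\subsection{The algebraic degree of the Santal\'o point}

The \emph{algebraic degree} of $x^*(b)$ is the degree of the extension of $\CC(b)$ generated by its coordinates. Equivalently, it is the degree of $A:X_C\to\CC^d$. By Theorem \ref{thm:main}(a) and generic smoothness, it equals the number of complex critical points of $\log V$ on a generic fiber $\{Ax=b\}$, and these points are nondegenerate.

Choose a smooth projective toric modification $X\to\PP^{n-1}$ which resolves the monomial map $x\mapsto(x_{[n]\setminus I})_{I\in\cV}$. Let $H$ and $G$ be the pullbacks to $X$ of the hyperplane classes of the source and the target. The projective degrees $g_k=G^kH^{n-1-k}$ are mixed volumes of the Newton polytope of $\alpha$ and the standard simplex. They depend only on the combinatorial type of $P_b$.

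\begin{theorem}\label{thm:count}
For $m\le5$ and generic $A$, the algebraic degree of the Santal\'o point is the coefficient of $t^m$ in
\[ \frac1{(1-t)^d}\sum_{k=0}^m\frac{g_k\,t^k}{(1+t)^{k+1}} . \]
\end{theorem}

\begin{proof}
Let $\ell=(W\,|\,z)$ be generic. Let $\Lambda\subset\PP^{n-1}$ be the $m$-plane $x=y_0z+Wy$, with hyperplane at infinity $y_0=0$. Both are transversal to all torus orbits of $\PP^{n-1}$. So their preimages $\tilde\Lambda\supset\tilde\Lambda_\infty$ in $X$ are smooth and transversal to all torus orbits of $X$. Let $B$ be the restriction of the toric boundary to $\tilde\Lambda$.

Since $\partial\omega=0$, we can write $\omega=\partial\sum_J\beta_Je_J$ with $|J|=m+1$. On $\Lambda$ we then have
\[ \alpha=\sum_J\beta_J\det(x\,|\,W)_J\,x_{[n]\setminus J}=y_0\sum_J\beta_J\det(z\,|\,W)_J\,x_{[n]\setminus J}. \]
Thus $\alpha/y_0$ is a section of $G-H$ on $\tilde\Lambda$. Its divisor $E$ depends only on $\Lambda$, and not on the hyperplane at infinity.

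We claim that $E$ is smooth and transversal to all strata of $B$. A torus orbit of $X$ is represented by a weight $\nu\ge0$ with $\min_i\nu_i=0$. In the notation of Definition \ref{def:deg}, map \emph{all} triples $(W,\bar x,y)$ to $(W\,|\,x-Wy)\in L$. The fiber over $\ell$ is a torus bundle over the part $y_0\ne0$ of the corresponding stratum of $\tilde\Lambda$. On it, $E$ has the equation $\omega_\nu(\bar p)=0$. By Lemma \ref{lem:deg}, the critical locus of this function does not dominate $L$. Generic smoothness now proves the claim where $y_0\ne0$. Covering $\Lambda$ by $m+1$ generic affine charts proves it everywhere. By Bertini's theorem, $B'=B+E+\tilde\Lambda_\infty$ has simple normal crossings.

The function $V$ has nonzero order along each component of $B'$. The orders are $-\max_I\nu(I)$ on the component of $B$ with primitive weight $\nu$, then $1$ on $E$, and $m+1$ on $\tilde\Lambda_\infty$. So the section $\dd\log V$ of $\Omega^1_{\tilde\Lambda}(\log B')$ has no zeros on $B'$. The number of critical points is therefore the top Chern number of this bundle.

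The logarithmic cotangent bundle of $X$ is trivial, and $\tilde\Lambda$ has conormal bundle $\mathcal O(-H)^{d-1}$. So $\Omega^1_{\tilde\Lambda}(\log B)$ has total Chern class $(1-H)^{1-d}$. The residue sequences of $\tilde\Lambda_\infty$ and $E$ give
\[ c\big(\Omega^1_{\tilde\Lambda}(\log B')\big)=(1-H)^{-d}\,(1+H-G)^{-1}. \]
Expanding in powers of $G$ and using $[\tilde\Lambda]=H^{d-1}$ completes the proof.
\end{proof}

For polygons, $(g_0,g_1,g_2)=(1,d,d^2-n(n-3)/2)$. The theorem then gives the number $2n^2-11n+16$ from \cite{PT,Qu}. The next case is as follows.

\begin{corollary}\label{cor:3d}
For $m=3$ and generic $A$, the algebraic degree of the Santal\'o point is $\binom{2n-6}3+1+\tau$, where $\tau$ counts the triples of pairwise adjacent facets without a common vertex.
\end{corollary}

\begin{proof}
We compute the $g_k$ on $\Lambda\simeq\PP^3$. There are $\binom n2-(3n-6)=\binom d2$ nonadjacent pairs of facets, and each gives a reduced line in the base scheme of the monomial map. Hence $g_0=1$, $g_1=d$ and $g_2=d^2-\binom d2$.

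Write $G=dH-Z$ on $\tilde\Lambda$, and split $Z$ into the pullbacks of the base lines and divisors over the points where three facet planes meet. Expanding $G^3$ shows that each line contributes $-(3d-2)$. Each such point contributes a constant $c$ which depends only on the local monomial ideal. The ideals that are neither trivial nor the ideal of one line are
\[ (x_1,x_2,x_3),\qquad(x_1,x_2x_3),\qquad(x_1x_2,x_1x_3,x_2x_3). \]
They occur $\tau$, $T_2$ and $T_3$ times, where $T_j$ counts the triples of facets containing exactly $j$ nonadjacent pairs.

To find $c$, take all forms of degree $1$, $2$ and $2$, respectively, in these three ideals on $\PP^3$. The resulting maps have top projective degrees $0$, $2$ and $0$. So $0=1+c$, $2=8-8+c$ and $0=8-12+c$ in the three cases, and
\[ g_3=d^3-(3d-2)\tbinom d2-\tau+2T_2+4T_3 . \]
Double counting gives $\sum_jT_j=\binom n3$ and $\sum_jjT_j=(n-2)\binom d2$, while $T_0=2n-4+\tau$. These relations determine $T_2+2T_3$ and yield $g_3=(d^3+3d^2-10d+12)/6+\tau$. By Theorem \ref{thm:count}, the degree is
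\[ \frac{d^3+5d-6}6+\frac{d^2-3d+6}2\,g_1+(d-3)\,g_2+g_3=\binom{2d}3+1+\tau. \qedhere \]
\end{proof}

\subsection{Patch varieties of polygons}

\begin{theorem}\label{thm:polygon}
If $A$ is generic and $P_b$ is an $n$-gon with $n\ge5$, then $\deg X_C=(n-3)(2n-3)$.
\end{theorem}

\begin{proof}
Index the edges cyclically. Then $V=\omega(p)=\sum\det(p_i,p_{i+1})$, and
\[ -W^T\nabla V=\mu(p):=\sum_i\det(p_i,p_{i+1})\,(p_i+p_{i+1}). \]
The two entries of $x_{[n]}^2\,\mu$ are forms of degree $2n-3$ in $x$. We determine the components of their zero scheme. Outside $D$ there is only $X_C$, with multiplicity one, by the proof of Theorem \ref{thm:main}(a). Let $\omega'$ and $\mu'$ be the corresponding expressions for the cycle with the index $i$ left out. With $T_i=\det(p_i-p_{i-1},p_{i+1}-p_{i-1})$, we have
\begin{equation}\label{eq:ear}
\omega=\omega'+T_i,\qquad \mu=\mu'+T_i\,(p_{i-1}+p_i+p_{i+1}).
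\end{equation}

We first claim that $\{\omega=\mu=0\}$ has codimension at least three in $\CC^{n\times2}$. Suppose $Z$ is a component of codimension at most two. If all $T_i$ vanish on $Z$, then either all $p_i$ are collinear or $Z=\{p_j=p_{j+1}\}$ for some $j$. The first locus has codimension $n-2\ge3$, and $\omega$ does not vanish on the second. So some $T_i$ is nonzero on $Z$. By \eqref{eq:ear}, $Z$ is then the closure of the whole graph $p_i=\mu'/\omega'-p_{i-1}-p_{i+1}$. Setting $p_{i-1}=0$ and $p_{i+1}=(1,0)$, the equation $\omega=0$ becomes the polynomial identity $(\omega')^2=\mu_2'$. For $n\ge5$ the left side has degree four and the right side has degree at most three. This proves the claim. Hence, for generic $W$, all remaining components lie in coordinate hyperplanes.

Let $\beta_i$ be the linear form $x_{i-1}x_ix_{i+1}T_i$. On $x_i=0$ our two forms restrict to the vector $w_i\,\beta_i\,x_{i-1}x_{i+1}\prod_{j\ne i,i\pm1}x_j^2$. This leaves three kinds of linear components.

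Along $x_i=x_{i+1}=0$, the lowest order part is a unit times $x_{i+1}w_i+x_iw_{i+1}$. These $n$ components have multiplicity one.

Along $x_i=x_j=0$ with $i,j$ nonadjacent, the lowest order part is a combination of $x_j^2w_i$ and $x_i^2w_j$ with unit coefficients. These $n(n-3)/2$ components have multiplicity four.

Along $x_i=\beta_i=0$, the local equations are, by \eqref{eq:ear},
\[ x_{i-1}x_{i+1}x_i^2\,\mu'+\beta_i\big(w_i+x_i(p_{i-1}+p_{i+1})\big)=0. \]
One coordinate gives $\beta_i=O(x_i^2)$. Taking the determinant with $w_i$ then gives $x_i^2\det(w_i,\mu')=O(x_i^3)$. The function $\det(w_i,\mu')$ is not identically zero on this component, because for $n\ge5$ its restriction has a double pole along $x_{i+2}=0$. These $n$ components have multiplicity two.

By B\'ezout's theorem, $\deg X_C=(2n-3)^2-n-2n(n-3)-2n=(n-3)(2n-3)$.
\end{proof}

\section{Future directions}\label{sec:6}

The construction for Theorem \ref{thm:excess} gives excess dimension from $m=50$ on. We have not determined the smallest dimension in which $\cX_C$ can be reducible, or can have a component of dimension larger than $d$.

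For $m\ge7$, it would be interesting to characterize the combinatorial types for which $\sX_{C,\one}=X_C$ holds generically. By the proof of Proposition \ref{prop:gamma}, failure requires a degenerate weight $\nu$ with $\omega_\nu\neq\omega$.

The proof of Theorem \ref{thm:count} works for every combinatorial type without degenerate weights. A formula for all types with $m\ge6$ remains open, and so does a formula for $\deg X_C$ when $m\ge3$.

\end{document}
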